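\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}

\title{Plurigenera and the topology of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 14F45, 57R20; secondary 14J30, 14J35, 14E20}
\keywords{plurigenera, canonical volume, Betti numbers, Hirzebruch problem}

\begin{document}

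\begin{abstract}
We prove that the plurigenera of smooth complex projective varieties are bounded in terms of the underlying
smooth manifold only in dimensions one and two. In particular, one simply connected six-manifold underlies
minimal threefolds with arbitrarily large $P_2$. We also prove that the canonical volume is bounded in terms
of Betti numbers only in dimensions up to three. This answers a question of Cascini and Tasin in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of results}

Hirzebruch~\cite[Problem~31]{Hir} asked how far the numbers occurring in the Riemann--Roch theorem are controlled
by topology. For linear combinations of Chern numbers, Kotschick~\cite{K2} showed that the oriented diffeomorphism
invariants are spanned by the Euler and Pontryagin numbers, and that the combinations bounded by Betti numbers are
spanned by the $\chi(\Omega^p)$.

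The classification of varieties is organized by the plurigenera and the volume,
$$
P_k(X)=h^0(X,kK_X) \ , \qquad \vol(X)=\limsup_{k\to\infty}\ n!\,P_k(X)/k^n \ ,
$$
where $n=\dim X$. If $K_X$ is ample, then $\vol(X)$ and the $P_k(X)$ with $k\geq 2$ are linear combinations of Chern
numbers. In general they are the birationally invariant substitutes for these combinations. We determine the
dimensions in which two natural topological bounds hold for them.

Being a Hodge number, $P_1$ is bounded by a Betti number. For surfaces all the plurigenera are diffeomorphism
invariants~\cite{FM}. In the next dimension they are not even determined up to finite ambiguity, and neither
minimality nor simple connectivity helps:

\begin{thm}\label{t:P}
There is a simply connected closed six-manifold that underlies a sequence of smooth complex projective threefolds,
with nef canonical bundles and of Kodaira dimension two, along which $P_k$ tends to infinity for every $k\geq 2$.

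More generally, for $n\geq 3$ and $2\leq\kappa\leq n-1$ there is a closed $2n$-manifold underlying such a sequence
of $n$-folds of Kodaira dimension $\kappa$.
\end{thm}

Threefolds of general type behave better. Cascini and Tasin~\cite{CT} bounded their volume by a linear function of
the Betti numbers, deduced that those with given Betti numbers are birationally bounded, and left the corresponding
questions in higher dimensions open. The answer is negative from dimension four on:

\begin{thm}\label{t:V}
For every $n\geq 4$ there are simply connected smooth complex projective $n$-folds $M_1,M_2,M_3,\ldots$ of general
type that all have the same Hodge numbers and satisfy $\vol(M_d)=d\cdot\vol(M_1)$.
\end{thm}

Together with the known positive results, this settles both problems in every dimension.

\begin{cor}\label{c:all}
Consider smooth complex projective varieties of dimension $n$.
\begin{enumerate}
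\item Each plurigenus is bounded in terms of the diffeomorphism type if and only if $n\leq 2$.
\item The volume is bounded in terms of the Betti numbers if and only if $n\leq 3$.
\item The varieties of general type with given Betti numbers are always birationally bounded if and only if $n\leq 3$.
\end{enumerate}
\end{cor}

The canonical bundles of the $M_d$ are not nef, and we do not decide whether Betti numbers bound the volume
of varieties with ample canonical bundle. Nor do we determine the linear combinations of Chern numbers that are
bounded by the diffeomorphism type.

\subsection*{History and outline}

R\u{a}sdeaconu~\cite{R} found diffeomorphic threefolds of different Kodaira dimensions. Unboundedness on a single manifold
was established by Schreieder and Tasin~\cite{ST1} for most Chern numbers in dimension at least four. Their examples are
ruled, so all the plurigenera vanish. Infinitely many deformation types on a six-manifold can be obtained from Dolgachev
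surfaces, compare~\cite{ST2}, but the multiplicities of two multiple fibres have only a bounded effect on each $P_k$.
In the positive direction, Kotschick~\cite{K1} used the Miyaoka--Yau inequality to bound the Chern numbers of canonically
polarized three- and fourfolds by the underlying smooth manifold. Topological bounds for the volume are discussed further
in~\cite{BCT}.

Both of our constructions make a large part of the cohomology of a branched covering disappear by twisting it with an
acyclic local system. The idea that such a twist along a torus can kill vanishing cycles even over $\Z$ is due to
Corr\^ea and Koll\'ar~\cite{CK}; see also~\cite{CKSW}. For Theorem~\ref{t:P} we apply it to elliptic fibrations with
double fibres over one curve and triple fibres over another. We move the second curve by a shear of an abelian surface.
This increases the number of points where the curves cross, and with it the plurigenera. The crossings are invisible in
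integral cohomology, and the Pontryagin class sees only the self-intersections of the curves, which do not change.

For Theorem~\ref{t:V} the torus has to be replaced by a smooth variety of general type. The starting point is the
quotient of a product of curves used by Ein and Lazarsfeld~\cite{EL}, and developed in~\cite{CDJ,DJL}. Debarre, Jiang and
Lahoz~\cite{DJL} constructed singular varieties of general type with the rational cohomology of a torus. The
difficulty is to resolve such a variety without destroying the acyclicity of its local systems. We achieve this by dividing
by the ternary tetracode. Codes without words of full weight also appear in the study of thin simplices~\cite{Ku}.

Section~\ref{s:top} collects the topological tools. The two constructions occupy Sections~\ref{s:three} and~\ref{s:four},
and the main theorems are deduced in Section~\ref{s:proofs}.

\section{Quotients, coverings and finiteness}\label{s:top}

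Let a finite group $H$ act effectively on a smooth projective variety $V$. We shall use two standard facts about the
quotient.

\begin{thm}[\cite{A} and {\cite[Theorem~7.8]{Ko}}]\label{t:A}
Let $\Pi$ be the group of all lifts of elements of $H$ to the universal covering of $V$, and $N\subset\Pi$ the subgroup
generated by the elements with a fixed point. Then $V/H$ and all its resolutions have fundamental group $\Pi/N$.
\end{thm}

The second fact is the Reid--Tai criterion~\cite{Re}. Suppose that, at every fixed point of every nontrivial element of
$H$, the eigenvalues $e^{2\pi i a_j}$, with $0\leq a_j<1$, satisfy $\sum a_j\geq 1$. Then $V\to V/H$ is \'etale in codimension
one and $V/H$ has canonical singularities. Hence the pluricanonical forms on a resolution are the $H$-invariant ones on $V$,
and the volume of a resolution is $\vol(V)/\vert H\vert$.

\begin{lem}[\cite{Co}]\label{l:C}
A cyclic covering of a smooth projective surface, totally branched along a smooth ample curve, induces an isomorphism
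of fundamental groups.
\end{lem}
\begin{proof}
The complement of the curve is affine, so the base is built from a tubular neighbourhood of the curve by attaching handles
of index at least two. The covering is built from a neighbourhood of the same curve by attaching the lifts of these handles.
Both groups are therefore quotients of the fundamental group of the curve by the same relations.
\end{proof}

Sullivan proved that a simply connected compact K\"ahler manifold of complex dimension at least three is determined up to
finitely many diffeomorphism types by its integral cohomology ring and rational Pontryagin classes; see
\cite[Theorem~12.5]{S} and~\cite{KT}. We need this in the following form.

\begin{prop}\label{p:S}
Let $X_m$ be simply connected smooth projective varieties of dimension at least three. Assume that
\begin{enumerate}
\item the torsion subgroups of the $H^*(X_m;\Z)$ have bounded order, and
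\item there are a graded $\Q$-algebra $R$ with a linear form $\int$, an element $p\in R$, a lattice $\Lambda\subset R$ of full rank,
and isomorphisms $R\cong H^*(X_m;\Q)$ which carry $\int$ to integration, $p$ to the total Pontryagin class, and $\Lambda$ into
the image of $H^*(X_m;\Z)$.
\end{enumerate}
Then the $X_m$ belong to finitely many diffeomorphism types.
\end{prop}
\begin{proof}
The image of $H^*(X_m;\Z)$ in $R$ lies between $\Lambda$ and its dual for the Poincar\'e pairing, which leaves finitely many
possibilities. So there are finitely many possibilities for the graded group $H^*(X_m;\Z)$ together with its map to $R$.
Two products on such a group that are compatible with the map to $R$ differ by a bilinear map into the finite torsion subgroup.
Thus the pairs consisting of the integral cohomology ring and the rational Pontryagin class fall into finitely many
isomorphism classes, and Sullivan's theorem applies.
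\end{proof}

Finally, the fundamental group of a torus is abelian, and so acts trivially on the cohomology of the torus with coefficients
in any local system. In particular, a nontrivial complex local system of rank one on a torus has no cohomology.

\section{Some elliptic threefolds}\label{s:three}

Let $\omega=e^{2\pi i/3}$ and $E=\C/\Z[\omega]$. Let $G=\langle g\rangle$ be the group of order three acting by multiplication
with $\omega$ on $E$, on $S=E\times E$, and on a further copy $F$ of $E$, which will be the fibre. We write $E^G=\{0,\pm t\}$.
Consider the groups of translations of $F$ given by
$$
\Gamma_2=F[2] \ , \qquad \Gamma_3=F^G\cong\Z/3 \ , \qquad \Gamma=\Gamma_2\times\Gamma_3 \ .
$$
Then $\Gamma_2\rtimes G$ is the alternating group $A_4$, and $\GG=\Gamma\rtimes G=A_4\times\Gamma_3$ has order $36$. Put $F_0=F/\Gamma$.

\medskip
\noindent{\it The triple covering.} Give $L=\OO_E((t)+(-t))\boxtimes\OO_E((t)+(-t))$ its natural $G$-linearization. Then $L^3$ is
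the pullback of $\OO(1,1)$ under $S\to (E/\mu_6)^2=\PP^1\times\PP^1$. Let $b$ be the pullback of a general section.
It is $G$-invariant, and its zero locus $B$ is a smooth ample curve missing $S^G$. Numerically $B$ is six times the sum of the two
factors, so $B^2=72$.

The group $G\times\Gamma_3$ acts on $Y'=\{v\in L\mid v^3=b\}$, with $\tau\in\Gamma_3=\Z/3$ acting as the scalar $\omega^\tau$.
On the fibre over $(s_1,s_2)\in S^G$ the element $g$ acts as $\omega^{\epsilon(s_1,s_2)}$, where $\epsilon(s_1,s_2)$ is the number
of nonzero coordinates. For $m\geq 0$ define the shear
$$
\varphi_m(s_1,s_2)=(s_1+3ms_2,s_2) \ .
$$
It commutes with $G$ and fixes $S^G$ pointwise. Put $B_m=\varphi_m^{-1}(B)$. For every $s\in E$ we have
\begin{equation}\label{eq:int}
B_m^2=72 \ , \qquad B_m\cdot(\{s\}\times E)=6(9m^2+1) \ .
\end{equation}

\medskip
\noindent{\it The bidouble covering.} Choose $1\neq u\in\Gamma_2$. Let $C\to\PP^1=E/G$ be the Galois covering with group $A_4$
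whose monodromies are $g$, $g$ and $gu$ at the three branch points of $E\to E/G$, and $u$ at a fourth point. Then $C/\Gamma_2=E$,
and $C\to E$ is branched, with inertia of order two, at the three points $q_0,q_1,q_2$ above the fourth point. We choose this
point outside a countable set, so that all the curves $\{q_j\}\times E$ are transverse to all the $B_m$.

\medskip
The surface
$$
Y_m=(C\times E)\times_S\varphi_m^*Y'
$$
is smooth. It is a cyclic triple covering of $C\times E$ branched along a smooth ample curve of self-intersection $4\cdot 72$.
The group $\GG$ acts on $Y_m$ with $Y_m/\Gamma=S$, and $Y_m\to S$ is \'etale over $S^G$. The signature formula for ramified
coverings~\cite{Hir2} gives
\begin{equation}\label{eq:sig}
\sigma(Y_m)=3\,\sigma(C\times E)-\tfrac{8}{9}\cdot 288=-256
\end{equation}
for all $m$.

As $\Gamma$ acts freely on $F$, the threefold $Z_m=(Y_m\times F)/\Gamma$ is smooth. It carries an action of $G$. Over each of the
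nine points of $S^G$, the fibre of $Z_m\to S$ is a copy of $F$ on which $g$ has derivative $\omega$. So $G$ has $27$ fixed points,
and acts at each of them by the scalar $\omega$.

\begin{defn}
Let $X_m$ be the crepant resolution of $Q_m=Z_m/G$, obtained by replacing the $27$ singular points by planes $D_1,\ldots,D_{27}$ with normal
bundle $\OO(-3)$.
\end{defn}

\begin{lem}\label{l:P}
The canonical bundle of $X_m$ is nef, the Kodaira dimension is two, and $P_k(X_m)\geq 54m^2$ for all $k\geq 2$.
\end{lem}
\begin{proof}
The canonical class of $Y_m$ is the pullback of the ample $\Q$-divisor
$$
\Delta=\tfrac12\sum_j\{q_j\}\times E+\tfrac23 B_m \ .
$$
Hence $K_{X_m}$ is the pullback of an ample $\Q$-divisor on $S/G$, which gives the first two claims.

The $k$-canonical forms on $X_m$ are the $\GG$-invariant ones on $Y_m\times F$. The $\Gamma$-invariant ones are the sections of
$\OO_S(\lfloor k\Delta\rfloor)$, on which $G$ acts through some linearization. For $k\geq 2$ both coefficients of $\lfloor k\Delta\rfloor$
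are positive. So this divisor is ample, and by~\eqref{eq:int}
$$
h^0(S,\lfloor k\Delta\rfloor)=\tfrac12\lfloor k\Delta\rfloor^2\geq 18(9m^2+1) \ .
$$
By the holomorphic Lefschetz formula, the traces of $g$ and $g^2$ on this space have absolute value at most
$9/\vert 1-\omega\vert^2=3$. The invariants therefore have dimension at least $6(9m^2+1)-2$.
\end{proof}

\begin{lem}\label{l:pi}
Each $X_m$ is simply connected.
\end{lem}
\begin{proof}
We apply Theorem~\ref{t:A} to the action of $\GG$ on $Y_m\times F$. By Lemma~\ref{l:C}, the universal covering of $Y_m\times F$ is pulled
back from the universal covering $\widetilde C\times\C^2$ of $C\times E\times F$. So $\Pi$ is also the group of lifts of $\GG$ to
$\widetilde C\times\C^2$, and there is an exact sequence
$$
1\longrightarrow\Lambda\longrightarrow\Pi\longrightarrow\Phi\longrightarrow 1 \ .
$$
Here $\Lambda\subset\C^2$ is the lattice of $E\times F/\Gamma_3$, and $\Phi$ is the group of lifts of $A_4$ to $\widetilde C$. The
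four standard generators of $\Phi$ have product one, so $\Phi$ is generated by the three of order three.

Let $a$ be one of these three rotations, and $h$ its image in $A_4$. Let $c\in C$ and $s_1\in E^G$ be the images of its centre. An element of
$\Pi$ above $a$ acts on $\C^2$ as an affine map with linear part $\omega$. It is determined by its fixed point $z$, which ranges over a
coset of $(1-\omega)^{-1}\Lambda$. The elements belonging to $z$ and $z'$ differ by the translation $(1-\omega)(z-z')$.

Modulo $\Lambda$, the point $z$ is a point $(s_2,e)$ of an affine plane over $\FF_3$, where $s_2\in E^G$ and $e\in(F/\Gamma_3)^h$. The
corresponding element of $\Pi$ maps to $h\tau\in\GG$, where $\tau\in\Gamma_3$ is a bijective affine function of $e$. It has a fixed point
in the universal covering of $Y_m\times F$ exactly when $h\tau$ acts trivially on the fibre of $Y_m$ over $(c,s_2)$, that is, when
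$$
\tau=-\epsilon(s_1,s_2) \ .
$$
As a function of $s_2\in\FF_3$, the right-hand side is a constant minus $s_2^2$. So the solutions are three points of the plane that are not
collinear, and the differences of their lifts $z$ generate $(1-\omega)^{-1}\Lambda$. Thus $N$ contains $\Lambda$, as well as an element above
each of the three generators of $\Phi$. Hence $N=\Pi$.
\end{proof}

Put $Q=(S\times F_0)/G$, which does not depend on $m$. The $\Gamma$-covering $Z_m\to S\times F_0$ induces a finite map $f\colon Q_m\to Q$
of degree $12$. The next result is the heart of the construction.

\begin{prop}\label{p:coh}
The kernel and cokernel of $f^*\colon H^*(Q;\Z)\to H^*(Q_m;\Z)$ are finite, and their orders are bounded independently of $m$.
\end{prop}
\begin{proof}
We must bound the order of $H^*(Q;\MM)$, where $\MM=f_*\Z/\Z$. Consider the projection $Q\to S/G$. Over each of the nine singular points of
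$S/G$, the map $f$ restricts to a map of degree $12$ between two-spheres. The cohomology of $\MM$ on such a fibre is therefore $\Z/12$.
It remains to bound $H^*_c(U;\MM)$, where $U\subset Q$ is the complement of these nine fibres.

The group $G$ acts freely above $U$. Over $U$, the map $f$ is thus the fibre product of the maps $f_2$ and $f_3$ induced by the coverings
$Z_m/\Gamma_3$ and $Z_m/\Gamma_2$ of $S\times F_0$. Put $\MM_p=f_{p*}\Z/\Z$. These sheaves have free stalks and
$f_*\Z=f_{2*}\Z\otimes f_{3*}\Z$, so there is an exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow\MM_2\oplus\MM_3\longrightarrow\MM\longrightarrow\MM_2\otimes\MM_3\longrightarrow 0
\end{equation}
on $U$. On the fibre $F_0$ over $s\in S\setminus S^G$, the sheaf $\MM_p$ is the local system associated with the $\Gamma$-module
$\Z[\Gamma_p/I_p]/\Z$ and the surjection $\pi_1(F_0)\to\Gamma$. Here $I_p\subset\Gamma_p$ is the inertia group at $s$.

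Over $\C$ this local system is a sum of nontrivial characters, and so has no cohomology. By proper base change, the finitely generated groups
$H^*_c(U;\MM_p)$ are finite. They do not depend on $m$. Indeed, $\MM_2$ does not involve $m$ at all, and $\MM_3$ is the pullback of the
sheaf for $m=0$ under the automorphism of $U$ induced by $\varphi_m\times\mathrm{id}$.

Now consider $\MM_2\otimes\MM_3$ on a fibre $F_0$. A generator $\tau$ of $\Gamma_3$ satisfies $1+\tau+\tau^2=0$ on this local system,
and acts trivially on its cohomology. So the cohomology is annihilated by $3$. On the other hand, after inverting $2$ the local system
splits into summands, on each of which some element of $\Gamma_2$ acts as $-1$. So the cohomology vanishes after inverting $2$. Hence it is zero,
on every fibre. It follows that $H^*_c(U;\MM_2\otimes\MM_3)=0$, and~\eqref{eq:M} completes the proof.
\end{proof}

\section{A fourfold of general type with acyclic local systems}\label{s:four}

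In this section $E$ is any elliptic curve and $A=E^4$. Call a complex local system $\LL=\LL_1\boxtimes\cdots\boxtimes\LL_4$ of rank one on
$A$ \emph{generic} if none of the $\LL_j$ is trivial. We use the same letter for its pullbacks.

\begin{prop}\label{p:W}
There are a smooth projective fourfold $W$ of general type, a morphism $W\to A$, and an involution $\iota$ of $W$ covering $-1$, with
the following properties:
\begin{enumerate}
\item $H^*(W;\LL)=0$ for every generic $\LL$.
\item The map $\pi_1(W)\to\pi_1(A)$ is an isomorphism.
\item The map $W\to A$ is \'etale of degree $9$ over a neighbourhood of $A[2]$, and $\iota$ fixes every point above $A[2]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a cubic polynomial $r$ with distinct roots, none of which is a branch value of $\wp\colon E\to\PP^1$. Let $D\to E$ be the triple
covering $y^3=r(\wp)$. It has a set $R\subset D$ of six ramification points, at each of which $y$ is a local coordinate. The group $\Z/3$
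acts by $y\mapsto\omega y$. The involution $-1$ lifts to $D$ so as to fix $y$. This lift commutes with $\Z/3$, and fixes all the points
above $E[2]$.

The tetracode
$$
K=\{(a,\ a+b,\ a+2b,\ b)\mid a,b\in\Z/3\}\subset(\Z/3)^4
$$
acts on $V=D^4$. It equals its own orthogonal complement, and each of its nonzero elements has exactly one zero coordinate. Let
$K_j\cong\Z/3$ be the subgroup whose $j$th coordinate vanishes. Its fixed locus $Z_j$ is the product of $D$ in position $j$ with $R$ in the
other three positions. Every nontrivial element of $K$ has three nontrivial eigenvalues at its fixed points. By the Reid--Tai criterion any
resolution of $V/K$ has volume $K_V^4/9>0$.

\smallskip
\noindent{\it The resolution.} First blow up $V$ along $Z_4$. Then $K_4$ acts by reflections along the exceptional divisor. Near a point of
$R^4$ take the coordinates $y_1,\ldots,y_4$. For $j=1,2,3$, the $j$th chart of the blowup has coordinates $y_j$, the two ratios $y_i/y_j$ with
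$j\neq i\leq 3$, and $y_4$. The weights of $k=(a,a+b,a+2b,b)$ in the three charts are
$$
(k_1;\ b,\ 2b,\ b) \ , \qquad (k_2;\ 2b,\ b,\ b) \ , \qquad (k_3;\ b,\ 2b,\ b) \ .
$$
So in the $j$th chart the action of $K=K_4\times K_j$ is a product. The factor $K_4$ acts only on the first coordinate, and $K_j$ acts only on
the other three, with weights $(1,1,2)$ up to order.

The strict transforms $Z_1'$, $Z_2'$, $Z_3'$ are the first coordinate axes of these charts. They are therefore disjoint, and the quotient by $K$ is
smooth away from them. Along all of $Z_j'$, a suitable generator of $K_j$ acts on the normal bundle with an eigenbundle $N_1$ of rank two
and weight $1$, and an eigenbundle $N_2$ of rank one and weight $2$.

Next blow up the three curves $Z_j'$. In the exceptional divisor over $Z_j'$, the fixed locus of $K_j$ is the disjoint union of $\PP(N_1)$
and $\PP(N_2)$, with normal weights $(1,1)$ and $(2,2,2)$. Finally blow up these loci, and call the result $V'$. The last two steps respect
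the product structure in the charts, and make $K_j$ act by reflections on its factor. Hence $W=V'/K$ is smooth.

The involution of $V$ commutes with $K$ and preserves all the centres, so it induces an involution $\iota$ of $W$. The centres lie over the
branch locus of $V\to A$, which misses $A[2]$. This gives (3).

\smallskip
\noindent{\it Proof of} (1). We have $H^*(W;\LL)=H^*(V';\LL)^K$. By the blowup formula, this is the sum of $H^*(V;\LL)^K$ and of shifted copies
of the groups $H^*(Z;\LL)^K$, where $Z$ runs through the centres. The K\"unneth formula gives
$$
H^*(V;\LL)^K=\bigoplus_{\chi\in K^{\perp}}\ \bigotimes_{j=1}^4 H^*(D;\LL_j)_{\chi_j} \ ,
$$
where the subscript denotes an eigenspace for $\Z/3$. Every $\chi\in K^\perp=K$ has a zero coordinate $j$. The corresponding factor is
$H^*(E;\LL_j)=0$, so the sum vanishes.

Each component of a centre is $K$-invariant. It is a component of some $Z_j\cong Z_j'$, or an equivariant projective bundle over one. Such a
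component of $Z_j$ is a copy of $D$, on which $K$ acts through all of $\Z/3$ and $\LL$ restricts to the pullback of $\LL_j$. By the Leray--Hirsch
theorem, $H^*(Z;\LL)^K$ is a sum of shifted copies of groups $H^*(E;\LL_j)$, and so vanishes too.

\smallskip
\noindent{\it Proof of} (2). Let $\Pi_D$ be the group of lifts of $\Z/3$ to the universal covering of $D$, with its projection
$\psi\colon\Pi_D\to\Z/3$. Let $\mathcal T\subset\psi^{-1}(1)$ be the set of elements with a fixed point, and $T$ the subgroup it generates.
Then $\Pi_D/T=\pi_1(E)$ by Theorem~\ref{t:A}. The quotients $t't^{-1}$ of elements of $\mathcal T$ generate a normal subgroup $T_0$.
Since $T/T_0$ is generated by one element of order three, $T_0=T\cap\ker\psi$.

For the action of $K$ on $V$, the group $\Pi$ is the preimage of $K$ in $\Pi_D^4$. Its elements with a fixed point are the
$(t_1^{k_1},\ldots,t_4^{k_4})$ with $k\in K$ and $t_j\in\mathcal T$. For each $j$ there is a $k\in K$ with $k_j=1$. Varying $t_j$ alone shows
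that $N$ contains $T_0$ in the $j$th factor. As $N$ also maps onto $K$, we get $N=\Pi\cap T^4$. Since $\psi(T)=\Z/3$, the group $\Pi$ maps onto
$(\Pi_D/T)^4$. Therefore $\Pi/N=\pi_1(A)$.
\end{proof}

\begin{rem}
By (1), the Euler number of $W$ vanishes. Sawin's appendix to~\cite{DJL} shows that this is impossible for a smooth variety of general type that
is finite over an abelian variety. Thus finiteness cannot be weakened to generic finiteness in that result.
\end{rem}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:P}]
We verify the hypotheses of Proposition~\ref{p:S} for the threefolds $X_m$, which are simply connected by Lemma~\ref{l:pi}.

Let $e_j\in H^2(X_m;\Z)$ be the class of the exceptional plane $D_j$. For $i\geq 2$ there is an exact sequence
$$
\bigoplus_j H^{i-1}(D_j;\Z)\longrightarrow H^i(Q_m;\Z)\longrightarrow H^i(X_m;\Z)\longrightarrow\bigoplus_j H^i(D_j;\Z) \ .
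$$
The classes $e_j$ and $e_j^2$ restrict to a basis of the reduced rational cohomology of $D_j$, so the first map has finite image. The last group is
torsion-free. Hence the torsion of $H^i(X_m;\Z)$ is a quotient of that of $H^i(Q_m;\Z)$, whose order is bounded by Proposition~\ref{p:coh}.

The same sequence and Proposition~\ref{p:coh} identify $H^*(X_m;\Q)$ with
$$
R=H^*(Q;\Q)\oplus\bigoplus_{j=1}^{27}(\Q\, e_j\oplus\Q\, e_j^2) \ .
$$
Here $e_j$ annihilates $H^{>0}(Q;\Q)$ and the other $e_i$. The integral of $e_j^3$ is $9$, and that of a class in $H^6(Q;\Q)$ is $12$ times its
integral over $Q$. None of this depends on $m$. The image of $H^*(Q;\Z)$, the $e_j$ and the $e_j^2$ span a fixed lattice of full rank that consists of
integral classes.

The class $p_1(X_m)$ is determined by its products with classes of degree two. We have
$$
\int p_1(X_m)\,e_j=p_1(\PP^2)+e_j^3=12 \ .
$$
A class $x\in H^2(Q;\Q)$ is represented by an invariant form on $S\times F_0$ vanishing near the fixed points of $G$. Away from the $D_j$, the threefold $X_m$ is
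the quotient of an open subset of $Y_m\times F$ by a free action of $\GG$. Therefore
$$
\int p_1(X_m)\,x=\frac{1}{36}\int_{Y_m\times F}p_1(Y_m)\,x=\frac{3\sigma(Y_m)}{36}\int_F x \ ,
$$
which is independent of $m$ by~\eqref{eq:sig}.

By Proposition~\ref{p:S}, infinitely many $X_m$ are diffeomorphic to one another. Lemma~\ref{l:P} shows that they have the required properties.
For general $n$ and $\kappa$, take their products with $\kappa-2$ curves of genus two and $n-1-\kappa$ elliptic curves. The canonical bundles remain nef,
Kodaira dimensions add, and no plurigenus decreases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:V}]
For $d\geq 1$ choose a homomorphism $\pi_1(A)\to\Z/d$ that is surjective on each of the four factors $\pi_1(E)$. Let $A_d\to A$ be the corresponding
isogeny, and $W_d=W\times_A A_d$, with $W$ as in Proposition~\ref{p:W}. Then $W_d\to W$ is a connected \'etale covering of degree $d$, so
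$\vol(W_d)=d\cdot\vol(W)$. The nontrivial characters of $\Z/d$ define generic local systems on $A$. Hence the pullback
\begin{equation}\label{eq:iso}
H^*(W;\C)\longrightarrow H^*(W_d;\C)
\end{equation}
is an isomorphism, and it respects the Hodge decompositions.

Let $H$ be a curve of genus two. Let $\iota$ act on $W_d\times H^{n-4}$ by $(\iota,-1)$ on $W_d$ and by the hyperelliptic involution on each copy of $H$.
By Proposition~\ref{p:W}~(3) it has $9\cdot 2^8\cdot 6^{n-4}$ fixed points, all isolated. Let $M_d$ be the resolution of the quotient that replaces each
singular point by a $\PP^{n-1}$.

The cohomology of $M_d$ is the sum of the $\iota$-invariant cohomology of $W_d\times H^{n-4}$ and of one algebraic class in each of the degrees
$2,4,\ldots,2n-2$ for each fixed point. The isomorphism~\eqref{eq:iso} is $\iota$-equivariant, so the Hodge numbers of $M_d$ do not depend on $d$.
By the Reid--Tai criterion,
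$$
\vol(M_d)=\tfrac12\vol(W_d\times H^{n-4})=d\cdot\vol(M_1)>0 \ .
$$

It remains to apply Theorem~\ref{t:A}. By Proposition~\ref{p:W}~(2), the universal covering of $W_d$ is $W\times_A\C^4$. Every lift of $\iota$ to it
covers a map $z\mapsto\lambda-z$, and fixes the fibre over $\lambda/2$ by (3). The quotients of pairs of such lifts generate $\pi_1(W_d)$. Similarly, the
quotients of pairs of lifts of the hyperelliptic involution with fixed points generate $\pi_1(H)$, because $H/\iota$ is a sphere. Lifts with fixed points can be
chosen independently in the factors of the product. So $N$ contains the whole of $\pi_1(W_d\times H^{n-4})$, together with a lift of $\iota$. Thus $M_d$ is
simply connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
All three statements are clear for curves. For surfaces, (1) is contained in~\cite{FM}, (2) follows from the Miyaoka--Yau inequality on the minimal model, and (3)
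follows from (2) and the boundedness of surfaces of general type with bounded $c_1^2$. For threefolds, (2) and (3) are proved in~\cite{CT}.

The failure of (1) for $n\geq 3$ is Theorem~\ref{t:P}, and that of (2) for $n\geq 4$ is Theorem~\ref{t:V}. After stratifying and resolving, a birationally bounded
family becomes a finite union of smooth projective families, on each of which the volume is constant by~\cite{Siu}. So Theorem~\ref{t:V} also gives the failure
of (3) for $n\geq 4$.
\end{proof}

\end{document}
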